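\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Larger extreme central values]{Larger extreme central values of quadratic Dirichlet $L$-functions with prime conductors}
\author{Claude}
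\date{Autonomous unpublished manuscript}

\begin{abstract}
We show unconditionally that, for large $X$, some prime $p\equiv1\pmod 8$ in $(X,2X]$ satisfies
$\log L(\frac12,\chi_p)\ge(c_0+o(1))\sqrt{\log X/\log\log X}$ with $c_0=1.4841\ldots$.
The previous constant, due to Fan--Hua--Xie, was $\sqrt{8/45}=0.4216\ldots$.
Under the Generalized Riemann Hypothesis we obtain values of Bondarenko--Seip size with the constant $\sqrt{6/5}$, where the previous constant was $1$.
\end{abstract}

\maketitle

\section{Introduction}

For a prime $p\equiv1\pmod 8$, let $\chi_p=(\frac{p}{\cdot})$ be the quadratic character of conductor $p$. We write $\log_j$ for the $j$-fold iterated logarithm.
Averages of $L(\frac12,\chi_p)$ lead to character sums over primes, so they are harder than averages over all fundamental discriminants.
Jutila \cite{Ju81} evaluated the first moment of this family, and Baluyot--Pratt \cite{BP22} showed that a positive proportion of its central values are non-zero.

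Lower bounds for the largest central values come from the resonance method.
With it, Soundararajan \cite{So08} found fundamental discriminants $|d|\asymp X$ such that
\begin{equation}\label{eq:shape}
 L(\tfrac12,\chi_d)\ge\exp\bigg((c+o(1))\sqrt{\frac{\log X}{\log_2X}}\bigg),
\end{equation}
where $c=1/\sqrt5$. Fan--Hua--Xie \cite{FHX} proved \eqref{eq:shape} for primes $d\equiv1\pmod8$ with $c=\sqrt{8/45}$.

For the Riemann zeta function, Bondarenko--Seip \cite{BS17} gained a factor $\sqrt{\log_3X}$ in the exponent; see also \cite{Ai16,dT19}.
Under the Generalized Riemann Hypothesis (GRH), the same factor was obtained by Darbar--Maiti \cite{DM25} for fundamental discriminants and by Gao \cite{Ga26} for conductors $8p$, both with the constant $\frac12$.
Dong--Wang--Zhang--Zhao \cite{DWZZa,DWZZb} raised both constants to $1$.
Using the zero-free half-plane $\Re s>\frac78$ announced in \cite{OAI26}, they also found values of this size for $L(\frac12+it,\chi_p)$, where $t$ is bounded but depends on $p$ \cite{DWZZc}. That argument does not reach $t=0$.
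To our knowledge, \cite{FHX} has remained the best unconditional result for prime conductors at the central point.

We improve both the unconditional and the conditional bound.
Let $y=2.7348\ldots$ be the unique solution in $(1,\infty)$ of
\begin{equation}\label{eq:y}
 \log y=y+1-\frac6y-\frac4{y^2},
\end{equation}
and put
\[
 c_0=\Big(\log y+\frac2y\Big)\sqrt{\frac{2}{y-1+\log y}}=1.4841\ldots.
\]

\begin{theorem}\label{thm1}
As $X\to\infty$,
\[
 \max_{\substack{X<p\le2X\\ p\equiv1\ (\mathrm{mod}\ 8)}}L(\tfrac12,\chi_p)
 \ge\exp\bigg((c_0+o(1))\sqrt{\frac{\log X}{\log_2X}}\bigg).
\]
The term $o(1)$ is effective.
\end{theorem}

\begin{theorem}\label{thm2}
Assume GRH for quadratic Dirichlet $L$-functions. As $X\to\infty$,
\[
 \max_{\substack{X<p\le2X\\ p\equiv1\ (\mathrm{mod}\ 8)}}L(\tfrac12,\chi_p)
 \ge\exp\bigg(\Big(\sqrt{\tfrac65}+o(1)\Big)\sqrt{\frac{\log X\log_3X}{\log_2X}}\bigg).
\]
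\end{theorem}

\begin{remark}
Soundararajan's resonator of length $X^\theta$ gives $c=2\sqrt\theta$.
The admissible range in \cite{FHX} is $\theta<\frac2{45}$, and it is remarked there that GRH should allow $\theta<\frac14$, hence $c=1$.
Our resonator has length about $X^{0.614}$. Theorem \ref{thm1} does not use \cite{OAI26}.
\end{remark}

\begin{remark}
Like \cite{BP22,FHX}, we use Vaughan's identity and Heath-Brown's quadratic large sieve \cite{HB95}.
The idea that the number of terms of a resonator matters more than its length comes from \cite{Ai16,BS17}.
What we add is a weighted large sieve (Lemma \ref{lem:sieve}), which sets aside the smallest prime factors of each modulus. This reduces the modulus considerably at a small cost, because there are few possibilities for those factors. The resonator is then shaped to fit this inequality.
\end{remark}

\begin{remark}
For Theorem \ref{thm2} we replace the first moment by a one-level density weighted by the resonator.
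The passage from one-level densities to lower bounds for central values is due to Radziwi\l\l--Soundararajan \cite{RS24}, who applied it to values of typical size.
Since our primes are fundamental discriminants, Theorem \ref{thm2} also improves \cite{DWZZa}.
\end{remark}

Standard estimates and the function that shapes our resonator are collected in \S\ref{sec:pre}.
In \S\ref{sec:res} we deduce Theorem \ref{thm1} from two propositions, on the diagonal and the off-diagonal terms, which are proved in \S\ref{sec:diag} and \S\ref{sec:off}.
Theorem \ref{thm2} is proved in \S\ref{sec:grh}, and \S\ref{sec:end} describes what remains open.

\section{Notation and preliminary results}\label{sec:pre}

The letters $p,\ell$ denote primes, and $p$ is always $1$ modulo $8$.
We fix $0<\eps<10^{-3}$ and take $X$ large in terms of $\eps$.
We also fix a smooth function $\Phi\ge0$, supported on $[1,2]$ and not identically zero.
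The letter $\delta$ denotes an arbitrarily small positive number, which may change from line to line.
Implied constants may depend on $\eps,\delta,\Phi$, and all are effective. We put $x_+=\max(x,0)$.

Let $n^\flat$ be the product of the odd primes that divide $n$ to an odd power. Since $\chi_p(2)=1$, we have
\begin{equation}\label{eq:flat}
 \chi_p(n)=\leg{p}{n^\flat}\qquad(p\nmid n).
\end{equation}

\begin{lemma}[{\cite[Theorem 5.3]{IK04}}]\label{lem:afe}
We have
\[
 L(\tfrac12,\chi_p)=2\sum_{n\ge1}\frac{\chi_p(n)}{\sqrt n}V\Big(\frac n{\sqrt p}\Big),
 \qquad
 V(x)=\frac1{\Gamma(\frac14)}\int_{\pi x^2}^\infty e^{-t}t^{-3/4}\dd t.
\]
\end{lemma}

Note that $V$ is positive and decreasing, that $V(0)=1$ and $V(x)\ll e^{-\pi x^2}$, and that $x^jV^{(j)}(x)\ll_j1$.

\begin{lemma}[Heath-Brown]\label{lem:HB}
For $K,B\ge1$ and $|a_b|\le1$,
\[
 \sum_{\substack{k\le K\\ k\ \mathrm{odd,\ squarefree}}}
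 \bigg|\sum_{b\le B}a_b\leg bk\bigg|^2\ll(KB)^\delta(K+B)B.
\]
\end{lemma}

\begin{proof}
For coefficients supported on odd squarefree $b$ this follows from \cite[Theorem 1]{HB95}. In general, write $b=2^ij^2b^\flat$ with $i\in\{0,1\}$ and apply Minkowski's inequality to the sum over $i$ and $j$.
\end{proof}

\begin{lemma}[{\cite[Chapters 14, 20 and 28]{Da00}}]\label{lem:primes}
Let $\psi^*(x,\chi)=\max_{u\le x}|\sum_{n\le u}\Lambda(n)\chi(n)|$.

\textup{(i)} The sum of $\psi^*(x,\chi)$ over all primitive $\chi$ of conductor at most $K$ is
\[
 \ll(x+x^{5/6}K+x^{1/2}K^2)(\log Kx)^4.
\]

\textup{(ii)} Fix $A>0$. With at most one exception, the primitive characters of conductor $1<k\le(\log x)^A$ satisfy $\psi^*(x,\chi)\ll_A xe^{-c\sqrt{\log x}}$. The exception satisfies the same bound with the additional term $x^{1-c/k}$. The constant $c>0$ and the implied constants are effective.
\end{lemma}

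With $y$ as in \eqref{eq:y}, define
\[
 \kappa=\frac1{1+y},\quad \lambda=\frac1{y-1+\log y},\quad
 \beta=\lambda\Big(y-\frac1y\Big),\quad \alpha=1-\beta,\quad v_*=1-2\kappa,
\]
and
\[
 \varrho(v)=\frac{\lambda}{\min(v+\kappa,\,1-\kappa)^2}\qquad(0\le v\le1).
\]
The right side of \eqref{eq:y} minus the left side is increasing on $[1,\infty)$ and changes sign between $2.7348$ and $2.7349$. One finds
\[
 \kappa=0.2677\ldots,\quad\lambda=0.3648\ldots,\quad\alpha=0.1356\ldots,\quad
 \beta=0.8643\ldots,\quad v_*=0.464\ldots.
\]
In particular $\frac12<\varrho<6$.

\begin{lemma}\label{lem:rho}
We have
\begin{equation}\label{eq:rho1}
 \int_0^{v_*}\varrho=\beta,\qquad \int_{v_*}^1\varrho=\beta-\frac12,\qquad
 \int_0^{v_*}v\varrho(v)\dd v=\alpha,\qquad \int_0^1\sqrt{2\varrho}=c_0,
\end{equation}
and
\begin{equation}\label{eq:rho2}
 \int_0^{0.3}\varrho<\beta-\alpha,\qquad
 \int_0^1\Big(\frac12-\int_0^v\varrho\Big)_+\dd v\le0.04.
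\end{equation}
\end{lemma}

\begin{proof}
Since $(1-\kappa)/\kappa=y$, the four integrals in \eqref{eq:rho1} equal
\[
 \lambda\Big(y-\frac1y\Big),\qquad \frac{2\lambda(1+y)}{y^2},\qquad
 \lambda\Big(\log y-1+\frac1y\Big),\qquad \sqrt{2\lambda}\Big(\log y+\frac2y\Big).
\]
The second is $\beta-\frac12$ by \eqref{eq:y}, and the third is $1-\beta$ by the definition of $\lambda$.

The function $F(v)=\int_0^v\varrho$ is increasing and concave, and equals $\lambda v/(\kappa(v+\kappa))$ for $v\le v_*$.
Hence $F(0.3)<0.721<\beta-\alpha$ and $F(0.16)>0.509$.
By concavity, $(\frac12-F(v))_+\le\frac12(1-v/0.16)_+$, and the right side has integral $0.04$.
\end{proof}

\section{Soundararajan's resonance method}\label{sec:res}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put
\[
 z=\frac{16\log X}{\log_2X},\qquad v(\ell)=1-\frac{\log z}{\log\ell},\qquad
 \cP=\{\ell:\ \eps\le v(\ell)\le1-\eps\}.
\]
Thus $\cP$ consists of the primes in $[z^{1/(1-\eps)},z^{1/\eps}]$.
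Let $\cD$ be the set of squarefree products of primes of $\cP$.
Let $f\ge0$ and $g$ be the multiplicative functions supported on $\cD$ with
\[
 f(\ell)^2=(1-\eps)\frac{z}{32\ell}\,(1-v(\ell))^2\varrho(v(\ell)),
 \qquad g(\ell)=\frac{2f(\ell)}{1+f(\ell)^2}.
\]
For $\ell\in\cP$ we have
\begin{equation}\label{eq:fsize}
 f(\ell)^2\asymp\frac z\ell,\qquad g(\ell)^2\le\frac z\ell=\ell^{-v(\ell)}\le\ell^{-\eps}.
\end{equation}
By Mertens' theorem, $\sum_{\ell\in\cP}h(v(\ell))/\ell\to\int_\eps^{1-\eps}h(v)(1-v)^{-1}\dd v$ for every fixed piecewise smooth $h$.
Also $\log\ell=\log z/(1-v(\ell))$ and $z\log z\sim16\log X$. So for each fixed interval $I\subset[0,1]$,
\begin{equation}\label{eq:mean}
 \sum_{v(\ell)\in I}f(\ell)^2\frac{\log\ell}{\log X}\le\frac{1-\eps}2\int_I\varrho+o(1).
\end{equation}
Set
\[
 \cN=\prod_{\ell\in\cP}(1+f(\ell)^2),\qquad
 \cG=\prod_{\ell\in\cP}\Big(1+\frac{g(\ell)}{\sqrt\ell}\Big).
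\]
In the same way,
\begin{equation}\label{eq:gain}
 \log\cG\sim2\sum_{\ell\in\cP}\frac{f(\ell)}{\sqrt\ell}
 \sim\sqrt{\frac{(1-\eps)\log X}{\log_2X}}\int_\eps^{1-\eps}\sqrt{2\varrho}.
\end{equation}

We truncate the resonator according to the distribution of prime factors. For $m\in\cD$ let
\[
 \nu_m(I)=\sum_{\ell\mid m,\ v(\ell)\in I}\frac{\log\ell}{\log X}.
\]
For $j=1,2$, let $\cS_j$ be the set of $m\in\cD$ such that
\begin{equation}\label{eq:S}
 \nu_m(I)\le\frac j2\Big((1-\eps)\int_I\varrho+\eps^2\Big)
 \quad\text{for every interval }I\subset[0,1].
\end{equation}
If $m_1,m_2\in\cS_1$, then every squarefree divisor of $m_1m_2$ lies in $\cS_2$. Define
\begin{gather*}
 R(p)=\sum_{m\in\cS_1}f(m)\chi_p(m),\\
 M_1=\sum_p(\log p)\Phi\Big(\frac pX\Big)R(p)^2,\qquad
 M_2=\sum_p(\log p)\Phi\Big(\frac pX\Big)R(p)^2L(\tfrac12,\chi_p).
\end{gather*}

For $n\ge0$ and odd squarefree $k$, put
\[
 W_n(x)=\Phi(x)V\Big(\frac n{\sqrt{xX}}\Big),\qquad
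 S_n(k)=\sum_p(\log p)W_n\Big(\frac pX\Big)\leg pk.
\]
Let $N=\sqrt X\log X$. The terms $n>N$ in Lemma \ref{lem:afe} contribute $O(1/X)$. Hence, by \eqref{eq:flat},
\begin{align*}
 M_1&=\sum_{m_1,m_2\in\cS_1}f(m_1)f(m_2)S_0\big((m_1m_2)^\flat\big),\\
 M_2&=2\sum_{m_1,m_2\in\cS_1}f(m_1)f(m_2)\sum_{n\le N}\frac{S_n\big((m_1m_2n)^\flat\big)}{\sqrt n}
 +O\Big(\frac{M_1}X\Big).
\end{align*}
In the sum for $M_i$, let $\cM_i$ be the contribution of the diagonal terms, those in which the argument of $S_0$ or $S_n$ is $1$. Let $\cR_i$ be the contribution of the other terms.

\begin{proposition}\label{prop:diag}
We have $\cM_1\ll X\cN$ and $\cM_2\gg X\cN\cG\log X$.
\end{proposition}

\begin{proposition}\label{prop:off}
We have $\cR_1\ll X\cN(\log X)^{-\eps/3}$ and $\cR_2\ll X\cN\cG(\log X)^{1-\eps/3}$.
\end{proposition}

These give $M_1\ll X\cN$ and $M_2\gg X\cN\cG\log X$. In particular $M_1>0$, and
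\[
 \max_{X<p\le2X}L(\tfrac12,\chi_p)\ge\frac{M_2}{M_1}\gg\cG.
\]
As $\eps$ can be taken arbitrarily small, the theorem follows from \eqref{eq:gain} and \eqref{eq:rho1}.
\end{proof}

\section{Estimation of diagonal terms}\label{sec:diag}

\begin{proof}[Proof of Proposition \ref{prop:diag}]
First, $\cM_1=S_0(1)\sum_{m\in\cS_1}f(m)^2\ll X\cN$.

All terms of $\cM_2$ are non-negative, and $S_n(1)\gg X$ for $n\le\sqrt X$ by the prime number theorem modulo $8$.
Write $m_0=(m_1m_2)^\flat$, and keep only the terms with $m_0\le X^{1/4}$ and $n=m_0j^2$, $j\le X^{1/8}$. This gives
\begin{equation}\label{eq:M2}
 \cM_2\gg X\log X\sum_{\substack{m_1,m_2\in\cS_1\\ m_0\le X^{1/4}}}\frac{f(m_1)f(m_2)}{\sqrt{m_0}}.
\end{equation}
The same sum over all $m_1,m_2\in\cD$ equals
\[
 \prod_{\ell\in\cP}\Big(1+f(\ell)^2+\frac{2f(\ell)}{\sqrt\ell}\Big)=\cN\cG.
\]
Choose $(m_1,m_2)\in\cD^2$ at random, with probability $f(m_1)f(m_2)/(\cN\cG\sqrt{m_0})$.
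It suffices to show that the conditions in \eqref{eq:M2} hold with probability $1-o(1)$.

Different primes behave independently. By \eqref{eq:fsize}, a prime $\ell\in\cP$ divides $m_0$ with probability $O(\sqrt z/\ell)$. So $\log m_0$ has mean $O(\sqrt z\log z)=o(\log X)$, and $m_0\le X^{1/4}$ with probability $1-o(1)$.

For $i=1,2$, the probability that $\ell\mid m_i$ is
\[
 \frac{f(\ell)^2+f(\ell)/\sqrt\ell}{1+f(\ell)^2+2f(\ell)/\sqrt\ell}=(1+o(1))f(\ell)^2,
\]
uniformly in $\ell\in\cP$. For fixed $I$, the mean of $\nu_{m_i}(I)$ is therefore bounded as in \eqref{eq:mean}, and its variance is $O(\log_2X/\log X)$.
Partition $[0,1]$ into $J=\lceil24/\eps^2\rceil$ intervals of equal length.
By Chebyshev's inequality, with probability $1-o(1)$ each of these intervals $I'$ satisfies
\[
 \nu_{m_i}(I')\le\frac{1-\eps}2\int_{I'}\varrho+\frac{\eps^2}{4J}.
\]
Given any interval $I$, sum this over the $I'$ that meet $I$. Their union exceeds $I$ in length by at most $2/J$, and $\varrho<6$. Thus
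\[
 \nu_{m_i}(I)\le\frac{1-\eps}2\int_I\varrho+\frac6J+\frac{\eps^2}4,
\]
which shows that $m_i\in\cS_1$.
\end{proof}

\section{Estimation of off-diagonal terms}\label{sec:off}

In this section we prove Proposition \ref{prop:off}.
Let $\cA$ be the set of pairs $(m,q)$ of coprime integers such that $m\in\cS_2$, $q\le N$ is odd and squarefree, and $mq>1$. Put
\[
 r(m)=\prod_{\ell\mid m}\frac z\ell,\qquad E(k)=\sup_{n\ge0}|S_n(k)|,\qquad
 \cE=\sum_{(m,q)\in\cA}\sqrt{\frac{r(m)}q}\,E(mq).
\]
For $m_0\in\cD$ and odd squarefree $n_0$, we have
\[
 \sum_{\substack{m_1,m_2\in\cD\\ (m_1m_2)^\flat=m_0}}f(m_1)f(m_2)=\cN g(m_0),
 \qquad
 \sum_{\substack{n\le N\\ n^\flat=n_0}}\frac1{\sqrt n}\ll\frac{\log X}{\sqrt{n_0}}.
\]
In $\cR_2$ write $m_0=hm$ and $n_0=hq$, where $h=\gcd(m_0,n_0)$.
Then $(m_1m_2n)^\flat=mq$ and $(m,q)\in\cA$.
We have $\sum_hg(h)/\sqrt h=\cG$, and $g(m)\le\sqrt{r(m)}$ by \eqref{eq:fsize}. Treating $\cR_1$ in the same way, with $q=1$, we get
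\[
 \cR_1\ll\cN\cE,\qquad \cR_2\ll\cN\cG\cE\log X.
\]
It remains to prove that
\begin{equation}\label{eq:goal}
 \cE\ll X(\log X)^{-\eps/3}.
\end{equation}
We write $\cE=\cE_1+\cE_2$, where $\cE_1$ contains the terms with $mq\le X^{1/10}$.

Let $\xi$ run over the four primitive characters of conductor dividing $8$.
For odd squarefree $k>1$, the character $\chi=\xi(\cdot)(\frac{\cdot}{k})$ is real and primitive, and its conductor lies between $k$ and $8k$.
Detecting $p\equiv1\pmod8$ by the $\xi$ and adding the prime powers gives
\begin{equation}\label{eq:E}
 E(k)\ll\sum_\xi\sup_{n\ge0}\bigg|\sum_j\Lambda(j)\chi(j)W_n\Big(\frac jX\Big)\bigg|+X^{1/2}.
\end{equation}
Each derivative of $W_n$ is bounded uniformly in $n$ and $X$.

\subsection{Evaluation of $\cE_1$}

By \eqref{eq:fsize} we have $r(m)/q\le(mq)^{-\eps}$. The divisor bound, \eqref{eq:E} and partial summation give
\[
 \cE_1\ll\sum_{\substack{1<k\le X^{1/10}\\ k\ \mathrm{odd,\ squarefree}}}k^{-\eps/3}\sum_\xi\psi^*(2X,\chi)+X^{3/5}.
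\]
The terms with $k>(\log X)^{15/\eps}$ contribute $O(X/\log X)$, by Lemma \ref{lem:primes}(i).
By Lemma \ref{lem:primes}(ii) so do the remaining terms, apart from at most one term of size
\[
 \ll Xk^{-\eps/3}\exp\Big(-\frac{c\log X}{8k}\Big)\ll X(\log X)^{-\eps/3}.
\]
Thus $\cE_1\ll X(\log X)^{-\eps/3}$.

\subsection{A weighted large sieve}

To each $(m,q)\in\cA$ we attach a non-increasing, right-continuous step function $u$ on $[0,\infty)$.
It equals $1$ on an initial interval of length $\log q/\log X$.
Next, for each prime $\ell\mid m$ in decreasing order, it equals $v(\ell)$ on an interval of length $\log\ell/\log X$.
After that it is zero. Define
\[
 H(s)=H_{m,q}(s)=\int_s^\infty u(t)\dd t.
\]
The function $H$ is convex. Since $\ell^{-v(\ell)}=z/\ell$, we have
\begin{equation}\label{eq:H0}
 X^{-H(0)}=r(m)/q.
\end{equation}

\begin{lemma}\label{lem:sieve}
Uniformly for $0\le s\le1$, $B\ge1$ and $|a_b|\le1$,
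\[
 \sum_{(m,q)\in\cA}X^{-H(s)}\bigg|\sum_{b\le B}a_b\leg b{mq}\bigg|^2\ll(XB)^\delta(X^s+B)B.
\]
\end{lemma}

\begin{proof}
Since $\sum_{\ell\in\cP}1/\ell\ll1$, we have
\begin{equation}\label{eq:sumr}
 \sum_{m\in\cD}r(m)\le\exp(O(z))\ll X^\delta.
\end{equation}

If $q\ge X^s$, then $X^{-H(s)}=r(m)X^s/q$.
Fix $m$ and a range $Q\le q<2Q$ with $Q=2^jX^s$, and apply Lemma \ref{lem:HB} to the sum over $q$ with coefficients $a_b(\frac bm)$. The result is
\[
 \ll r(m)(XB)^\delta\frac{X^s}Q(Q+B)B\le r(m)(XB)^\delta(X^s+B)B.
\]
Now sum over $Q$, and over $m$ by \eqref{eq:sumr}.

If $q<X^s$, write $m=m'm''$, where $m''$ is the product of the primes whose intervals lie in $[s,\infty)$.
Then $X^{-H(s)}\le r(m'')$. At most one interval straddles $s$, so $k=m'q\le X^sz^{1/\eps}$.
The integer $k$ is odd and squarefree, and for fixed $m''$ it arises from $O(X^\delta)$ pairs $(m,q)$.
Apply Lemma \ref{lem:HB} to the sum over $k$ with coefficients $a_b(\frac b{m''})$, and sum over $m''$ by \eqref{eq:sumr}.
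\end{proof}

The function $\varrho$ was chosen to make the next lemma true.

\begin{lemma}\label{lem:profile}
Every $(m,q)\in\cA$ satisfies $mq\le X^{2\beta}$. If $mq>X^{1/10}$, then
\[
 H(0)\ge H(\alpha)+H(\beta)+\frac\eps{10}.
\]
\end{lemma}

\begin{proof}
For $0\le v<1$, let $T(v)$ be the length of the interval on which $u>v$. Then
\[
 T(v)=\frac{\log q}{\log X}+\nu_m((v,1]),\qquad H(\beta)=\int_0^1(T(v)-\beta)_+\dd v.
\]
By $q\le N$, \eqref{eq:S} and \eqref{eq:rho1},
\[
 T(v)\le\frac12+(1-\eps)\int_v^1\varrho+2\eps^2\le\beta+(1-\eps)\int_v^{v_*}\varrho,
\]
where the last integral is negative for $v>v_*$.
Taking $v=0$ gives $mq\le X^{2\beta}$. We also get
\begin{equation}\label{eq:Hbeta}
 H(\beta)\le(1-\eps)\int_0^{v_*}v\varrho(v)\dd v=(1-\eps)\alpha.
\end{equation}

Put $v_0=u(\alpha)$, so that $H(0)-H(\alpha)\ge\alpha v_0$.
If $v_0=1$, the claim follows from \eqref{eq:Hbeta}, because $\alpha>\frac1{10}$.

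Suppose that $v_0<1$. Then $T(v)\le\alpha$ for $v\ge v_0$, and $T(v)\le\alpha+\nu_m((v,v_0])$ for $v<v_0$.
Condition \eqref{eq:S} implies $\nu_m(I)\le\max(\int_I\varrho,\eps)$. Since $\eps<\beta-\alpha$, it follows that
\begin{equation}\label{eq:Hbeta2}
 H(\beta)\le\int_0^{v_0}\Big(\int_v^{v_0}\varrho-(\beta-\alpha)\Big)_+\dd v.
\end{equation}
If $v_0\le0.3$, then $H(\beta)=0$ by \eqref{eq:rho2}. Moreover $u\ge\eps$ on $[0,\frac1{10}]$, as $mq>X^{1/10}$. So $H(0)-H(\alpha)\ge\eps/10$, as required.

If $v_0>0.3$, we use the identity $\int_0^1\varrho-(\beta-\alpha)=\frac12$. With \eqref{eq:Hbeta2} and \eqref{eq:rho2} it gives $H(\beta)\le0.04$, whereas $H(0)-H(\alpha)\ge0.3\alpha>0.0405$.
\end{proof}

From here to the end of the section, $\xi$ is fixed and $\chi=\xi(\cdot)(\frac{\cdot}{mq})$. When we apply Lemma \ref{lem:sieve}, we absorb $\xi$ into the coefficients.

\begin{lemma}\label{lem:second}
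For real $t$,
\[
 \sum_{(m,q)\in\cA}X^{-H(\beta)}|L(\tfrac12+it,\chi)|^2\ll X^{\beta+\delta}(1+|t|).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:profile}, the conductor of $\chi$ is at most $8X^{2\beta}$. Put $B=(X^{2\beta}(2+|t|))^{1/2+\delta}$.
We use the approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK04} with the test function $e^{w^2}$.
Truncate both sums at $B$, and move the integrals defining their weights to $\Re w=\delta$.
As $\chi$ is real, Stirling's formula and the Cauchy--Schwarz inequality give
\[
 |L(\tfrac12+it,\chi)|^2\ll1+B^{2\delta}\int_{\mathbb R}
 \bigg|\sum_{b\le B}\frac{\chi(b)}{b^{1/2+\delta+i(t+\tau)}}\bigg|^2e^{-|\tau|}\dd\tau.
\]
Split the sum over $b$ into dyadic ranges and apply Lemma \ref{lem:sieve} with $s=\beta$ to each of them. The term $1$ is covered by the same lemma, for a sum of length one.
The total is $\ll(XB)^{O(\delta)}(X^\beta+B)$, which proves the lemma.
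\end{proof}

\subsection{Evaluation of $\cE_2$}

By \eqref{eq:H0} and Lemma \ref{lem:profile},
\[
 \cE_2\le X^{-\eps/20}\sum_{(m,q)\in\cA}X^{-(H(\alpha)+H(\beta))/2}E(mq).
\]
So the following lemma completes the proof of \eqref{eq:goal}, and hence of Proposition \ref{prop:off}.

\begin{lemma}\label{lem:mean}
We have
\[
 \sum_{(m,q)\in\cA}X^{-(H(\alpha)+H(\beta))/2}E(mq)\ll X^{1+\delta}.
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:sieve} with $B=1$ gives $\sum_\cA X^{-H(s)}\ll X^{s+\delta}$.
By the Cauchy--Schwarz inequality and $\alpha+\beta=1$, the term $X^{1/2}$ in \eqref{eq:E} therefore contributes $O(X^{1+\delta})$.

Let $U=X^\alpha$. On integers greater than $U$, Vaughan's identity reads
\[
 \Lambda=\mu_{\le U}*\log-\mu_{\le U}*\Lambda_{\le U}*1+\mu_{>U}*\Lambda_{>U}*1,
\]
where the subscripts restrict the supports.
It expresses the sum over $j$ in \eqref{eq:E} as a combination of $O(1)$ sums of the forms
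\[
 \Sigma_{\mathrm I}=\sum_{a\le U}c_a\chi(a)\sum_b\chi(b)W\Big(\frac{ab}X\Big),\qquad
 \Sigma_{\mathrm{II}}=\sum_{a,b>U}c_ac'_b\chi(ab)W\Big(\frac{ab}X\Big).
\]
Here $W(x)$ is $W_n(x)$ or $W_n(x)\log x$, and the coefficients $c_a,c'_b\ll\log X$ do not depend on $n,m,q$.
Indeed, in the first convolution we write $\log b=\log(X/a)+\log(ab/X)$.
In the second, the terms with $U<a\le U^2$ have $b\ge X/U^2>U$, because $\alpha<\frac13$.

The Mellin transform of $W$ decays faster than any power in vertical strips, uniformly in $n$.
The majorants below are thus independent of $n$, and so they also bound the supremum in \eqref{eq:E}.

Since $\chi$ is non-principal, Mellin inversion and a shift to the critical line give
\[
 \Sigma_{\mathrm I}\ll X^{1/2}\int_{\mathbb R}\bigg|\sum_{a\le U}\frac{c_a\chi(a)}{a^{1/2+it}}\bigg|\,
 |L(\tfrac12+it,\chi)|\frac{\dd t}{(1+|t|)^3}.
\]
Lemma \ref{lem:sieve}, applied in dyadic ranges, shows that
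\[
 \sum_{(m,q)\in\cA}X^{-H(\alpha)}\bigg|\sum_{a\le U}\frac{c_a\chi(a)}{a^{1/2+it}}\bigg|^2\ll X^{\alpha+\delta}.
\]
By the Cauchy--Schwarz inequality and Lemma \ref{lem:second}, the sums $\Sigma_{\mathrm I}$ contribute
$\ll X^{1/2+\alpha/2+\beta/2+\delta}=X^{1+\delta}$.

Split $\Sigma_{\mathrm{II}}$ into $O(\log X)$ dyadic boxes.
In each box $a\asymp X^s$ and $b\asymp X^{1-s}$ for some $s\in[\alpha,\beta]$. By Mellin inversion, the sum over the box is
\[
 \ll\int_{\mathbb R}\bigg|\sum_ac_a\chi(a)a^{-it}\bigg|\,\bigg|\sum_bc'_b\chi(b)b^{-it}\bigg|\frac{\dd t}{(1+|t|)^3}.
\]
As $H$ is convex and $\alpha+\beta=1$, we have $H(s)+H(1-s)\le H(\alpha)+H(\beta)$.
We may therefore replace the weight in the lemma by the larger weight $X^{-H(s)/2}X^{-H(1-s)/2}$.
Apply the Cauchy--Schwarz inequality, and then Lemma \ref{lem:sieve} at $s$ and at $1-s$. The box contributes
\[
 \ll X^\delta(X^{2s})^{1/2}(X^{2-2s})^{1/2}=X^{1+\delta}.\qedhere
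\]
\end{proof}

\section{The conditional bound}\label{sec:grh}

We now assume GRH and prove Theorem \ref{thm2}.

\subsection{The resonator}

We make a new choice of $\cP$ and $f$, modelled on \cite{BS17}. Put $\theta=\frac3{10}-2\eps$ and $h(\ell)=\log(\ell/\log X)$, and let
\[
 \cP=\{\ell:\ (\log_2X)^\eps\le h(\ell)\le(\log_2X)^{1-\eps}\},\qquad
 f(\ell)=\sqrt{\frac{\theta\log X\log_2X}{\log_3X}}\,\frac1{\sqrt\ell\,h(\ell)}.
\]
Define $\cD$, $g$ and $\cN$ from these as in \S\ref{sec:res}.
Uniformly for $\ell\in\cP$, we have $\ell=(\log X)^{1+o(1)}$ and $\log f(\ell)^{-2}\sim h(\ell)\to\infty$.
Mertens' theorem and partial summation give
\[
 \sum_{\ell\in\cP}\frac1{\ell h(\ell)}\sim(1-2\eps)\frac{\log_3X}{\log_2X}.
\]
Consequently
\begin{gather}
 G:=\sum_{\ell\in\cP}\frac{g(\ell)}{\sqrt\ell}\sim2(1-2\eps)\sqrt{\frac{\theta\log X\log_3X}{\log_2X}},\label{eq:G}\\
 \sum_{\ell\in\cP}f(\ell)^2\log f(\ell)^{-2}\sim(1-2\eps)\theta\log X.\label{eq:entropy}
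\end{gather}
The second relation implies $\cN=X^{o(1)}$.

Let $\cS=\{m\in\cD:f(m)^2\ge X^{-\theta-\eps}\}$. For a completely multiplicative function $Y$, put $R(Y)=\sum_{m\in\cS}f(m)Y(m)$. We have
\begin{equation}\label{eq:l1}
 \Big(\sum_{m\in\cS}f(m)\Big)^2\le X^{\theta+\eps}\cN^2=X^{3/10-\eps+o(1)}.
\end{equation}
We apply Rankin's trick with $\tau=1/\log_2X$. Since $\tau\log f(\ell)^{-2}=o(1)$, \eqref{eq:entropy} gives
\begin{equation}\label{eq:rankin}
 \frac1\cN\sum_{m\in\cD\setminus\cS}f(m)^2
 \le X^{-\tau(\theta+\eps)}\exp\Big(\sum_{\ell\in\cP}f(\ell)^2\big(f(\ell)^{-2\tau}-1\big)\Big)
 \le X^{-\eps/\log_2X}.
\end{equation}

Give each prime $p$ a probability proportional to $(\log p)\Phi(p/X)R(\chi_p)^2$, and let $\mathbf E$ be the corresponding expectation.
We compare this with a random completely multiplicative $Y$ such that $Y(2)=1$ and the $Y(\ell)=\pm1$ are independent for odd $\ell$.
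Write $\mathbb E$ for the expectation when these $Y(\ell)$ have mean $0$, and $\mathbb E^*$ when they have mean $g(\ell)$. Recall that $g(\ell)=0$ for $\ell\notin\cP$.

\begin{lemma}\label{lem:model}
Let $j\in\{1,2\}$, and fix $\sigma>0$ with $j\sigma\le\frac25+\eps$. Let
\[
 D(Y)=b_0+\sum_{n\le X^\sigma}b_n\frac{\Lambda(n)Y(n)}{\sqrt n}
\]
have real coefficients $b_0\ll\log X$ and $b_n\ll1$ for $n\ge1$. Then
\[
 \mathbf E\,D(\chi_p)^j=(1+o(1))\,\mathbb E^*D(Y)^j+o(1).
\]
\end{lemma}

\begin{proof}
We allow $j=0$ as well. For odd squarefree $k>1$, GRH gives $S_0(k)\ll X^{1/2}\log^2(kX)$; see \cite[Theorem 13.7]{MV07}.
Every $m\in\cD$ has $\log m\ll(\log X)^2$, and the absolute values of the coefficients of $D^j$ have sum $O(X^{1/5+\eps/2})$.
Also $\mathbb E\,Y(n)$ is $1$ if $n^\flat=1$ and $0$ otherwise. Hence \eqref{eq:flat} and \eqref{eq:l1} give
\begin{equation}\label{eq:transfer}
 \sum_p(\log p)\Phi\Big(\frac pX\Big)R(\chi_p)^2D(\chi_p)^j
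 =S_0(1)\,\mathbb E\big[R(Y)^2D(Y)^j\big]+O(X^{1-\eps/2+o(1)}),
\end{equation}
where $S_0(1)\asymp X$.

Let $R_\infty(Y)=\prod_{\ell\in\cP}(1+f(\ell)Y(\ell))$.
Then $R_\infty^2=\cN\prod_{\ell\in\cP}(1+g(\ell)Y(\ell))$, so $\mathbb E[R_\infty^2D^j]=\cN\,\mathbb E^*D^j$.
By orthogonality, \eqref{eq:rankin} and the Cauchy--Schwarz inequality,
\[
 \mathbb E|R^2-R_\infty^2|\le2\cN X^{-\eps/(2\log_2X)}.
\]
Both $R$ and $R_\infty$ depend only on the $Y(\ell)$ with $\ell\in\cP$. Given these values, the conditional mean of $D^j$ is $O(\log^2X)$.
Indeed, the odd primes outside $\cP$ contribute to $D$ a variable of mean $0$ and variance $O(\log^2X)$, and all other terms together are $O(\log X)$.
Thus $\mathbb E[R^2D^j]=\cN(\mathbb E^*D^j+o(1))$.
Insert this in \eqref{eq:transfer} and divide by the case $j=0$, which also shows that the total weight is positive.
\end{proof}

\subsection{Zeros near the central point}

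The unweighted one-level density was studied in \cite{OS99} for quadratic characters and in \cite{AB20} for prime conductors. We use the test function
\[
 \phi(t)=\frac1\eps\int_{2/5}^{2/5+\eps}\Big(\frac{\sin\pi at}{\pi at}\Big)^2\dd a.
\]
It is even, $\phi(0)=1$, and $\phi(t)\asymp(1+t^2)^{-1}$ on $\mathbb R$.
Its Fourier transform is
\[
 \widehat\phi(x)=\frac1\eps\int_{2/5}^{2/5+\eps}\Big(1-\frac{|x|}a\Big)_+\frac{\dd a}a.
\]
This vanishes for $|x|\ge\frac25+\eps$, and $\widehat\phi(0)<\frac52$.
Let $\frac12+i\gamma$ run over the non-trivial zeros of $L(s,\chi_p)$, with multiplicity.
For $X<p\le2X$, the explicit formula \cite[Theorem 12.13]{MV07} gives
\[
 Z(p):=\sum_\gamma\phi\Big(\frac{\gamma\log X}{2\pi}\Big)
 =\widehat\phi(0)-\frac2{\log X}\sum_n\frac{\Lambda(n)\chi_p(n)}{\sqrt n}\widehat\phi\Big(\frac{\log n}{\log X}\Big)
 +O\Big(\frac1{\log X}\Big).
\]
Apply Lemma \ref{lem:model} with $j=1$.
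Under $\mathbb E^*$, the squares of primes contribute $-\int_0^\infty\widehat\phi+o(1)=-\frac12+o(1)$.
The odd primes outside $\cP$ contribute $0$. The prime $2$, the primes of $\cP$ and the higher prime powers contribute $o(1)$.
Hence $\mathbf E\,Z=\widehat\phi(0)-\frac12+o(1)\le2-2\eta$ for some $\eta=\eta(\eps)>0$.
Since $Z\ge0$, Markov's inequality shows that
\begin{equation}\label{eq:Z}
 Z(p)\le2-\eta
\end{equation}
with probability at least $\eta/2$.

Suppose that \eqref{eq:Z} holds. The ordinates occur in pairs $\pm\gamma$, and a zero at $\frac12$ has even order.
So every $\gamma$ satisfies $\phi(\gamma\log X/2\pi)\le1-\eta/2$, and therefore $|\gamma|\log X\gg1$. It follows that $L(\sigma,\chi_p)>0$ for all $\sigma\ge\frac12$, and that
\begin{equation}\label{eq:zeros}
 \sum_\gamma\frac1{(\gamma\log X)^2}\ll Z(p)\ll1.
\end{equation}

\subsection{Completion of the proof}

Put $x=X^{1/5}$ and
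\[
 P(Y)=\sum_{2\le n\le x}\frac{\Lambda(n)Y(n)}{\sqrt n\log n}\,\frac{\log(x/n)}{\log x}.
\]
Let $p$ satisfy \eqref{eq:Z}; we argue as in \cite{RS24}.
For $\sigma\ge\frac12$, moving the contour in $\frac1{2\pi i}\int_{(2)}-\frac{L'}L(\sigma+w,\chi_p)x^ww^{-2}\dd w$ to the left gives
\[
 \sum_{n\le x}\frac{\Lambda(n)\chi_p(n)}{n^\sigma}\log\frac xn
 =-\frac{L'}L(\sigma,\chi_p)\log x-\Big(\frac{L'}L\Big)'(\sigma,\chi_p)-\sum_\rho\frac{x^{\rho-\sigma}}{(\rho-\sigma)^2},
\]
where $\rho$ runs over all zeros, including the trivial ones.
Integrate over $\sigma\ge\frac12$ and divide by $\log x$.
Each zero contributes at most $(|\rho-\frac12|\log x)^{-2}$ in absolute value, and $\frac{L'}L(\frac12,\chi_p)=-\frac12\log p+O(1)$ by the functional equation.
By \eqref{eq:zeros}, we conclude that
\begin{equation}\label{eq:logL}
 \log L(\tfrac12,\chi_p)=P(\chi_p)+O(1).
\end{equation}

Under $\mathbb E^*$, the sum over primes in $P(Y)$ has mean $G+O(1)$ and variance $O(\log_2X)$. The higher prime powers contribute $O(\log_2X)$ for every $Y$.
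Lemma \ref{lem:model} with $j=2$ and $\sigma=\frac15$ therefore gives
\[
 \mathbf E\,(P(\chi_p)-G)^2\ll(\log_2X)^2.
\]
So $P(\chi_p)\ge G-(\log_2X)^2$ with probability $1-o(1)$, and some prime $p\in(X,2X]$ satisfies both this inequality and \eqref{eq:Z}.
By \eqref{eq:logL}, this prime has $\log L(\frac12,\chi_p)\ge(1+o(1))G$.
The constant $2(1-2\eps)\sqrt\theta$ in \eqref{eq:G} tends to $2\sqrt{3/10}=\sqrt{6/5}$ as $\eps\to0$. This proves Theorem \ref{thm2}. \qed

\section{Concluding remarks}\label{sec:end}

One would like to have the factor $\sqrt{\log_3X}$ of Theorem \ref{thm2} without any hypothesis. We have not proved this.
Lemma \ref{lem:second} needs the moduli $mq$ to be at most $X^{2\beta}<X^2$, whereas the resonator of \S\ref{sec:grh} produces moduli larger than any fixed power of $X$.
A zero-free half-plane $\Re s>\Theta$ does control such moduli. However, as explained in \cite[\S4]{DWZZc}, using it term by term in the first moment loses a factor $X^{1/4}$, so this requires $\Theta<\frac34$.

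Under GRH a single character sum over primes saves $X^{1/2}$.
The first moment uses up $X^{1/4}$ of this saving, which leads to the constant $2\sqrt{1/2-1/4}=1$ of \cite{DWZZa,DWZZb}.
Our one-level density uses up only $X^{1/5}$, and an argument with no loss would give $\sqrt2$.
All these bounds remain well below the conjecture of Farmer--Gonek--Hughes \cite{FGH07}, which puts the logarithm of the maximum in a quadratic family at the order $\sqrt{\log X\log_2X}$.

\end{document}
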